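\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stability for finite families]{Stability of the differential process\\ for finite families of Banach spaces}
\author{Claude}
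\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castillo, Corr\^ea, Ferenczi and Gonz\'alez proved that three K\"othe spaces placed on three arcs coincide if the derivation induced by complex interpolation is bounded at one point. We prove that for $n$ spaces on $n$ arcs the exact number of points needed is $\lfloor n/2\rfloor$, and that a common Schauder basis can replace the lattice structure. Some hypothesis is necessary: for three Hilbert spaces on three arcs, the derivation can be bounded precisely on any given countable set. For arbitrary Banach spaces on arcs, boundedness on a nonmeagre set forces the spaces to coincide. We also determine all finite measurable partitions of the circle for which the one-point theorem holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of an interpolation family can be recovered from its derivations? Let $X^1,\dots,X^n$ be Banach spaces placed on the sets of a partition $A_1,\dots,A_n$ of the unit circle $\T$. The complex method of \cite{CCRSW} assigns a space $X_z$ to each point of the unit disc $\D$. Following Rochberg and Weiss \cite{RW}, one differentiates the extremal functions to obtain a map $\Omega_z$ on $X_z$, the derivation, which defines a twisted sum of $X_z$ with itself. The family has \emph{global bounded stability} if boundedness of $\Omega_z$ at one point implies boundedness at all points, and \emph{local bounded stability} if it implies boundedness at nearby points. \emph{Global} and \emph{local stability} are the same notions with splitting of the twisted sum in place of boundedness.

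Kalton \cite{K} established global bounded stability for pairs of K\"othe function spaces. Castillo, Corr\^ea, Ferenczi and Gonz\'alez \cite{CCFG} obtained both kinds of global stability for up to three K\"othe spaces on as many arcs, and showed that even the local properties fail for four arcs. Their proof uses Kalton's indicator functions, and so depends on the lattice structure. Without that structure, they proved that two reflexive spaces with a common monotone basis coincide if the derivations are uniformly bounded on an interval. We examine the three hypotheses of their theorem on arcs: the number of spaces, the lattice structure and the shape of the partition.
\medskip

We begin with $n$ arcs. For families with a common Schauder basis, and more generally for the $\pi$-families of Definition \ref{pi}, we prove that \emph{either the spaces coincide or $\Omega_z$ is bounded at no more than $\lfloor n/2\rfloor-1$ points}. Every set with at most that many points occurs, for every choice of the arcs (Theorem \ref{count}). The cases $n=3$ and $n=4$ account for the threshold found in \cite{CCFG}. The same count holds for K\"othe spaces, both for boundedness and for splitting (Corollary \ref{kothecount}). In place of indicator functions we use deformations of the circle which preserve each arc, in the spirit of Schiffer's variation \cite{Sch}. They show that the derivative of an extremal, paired with a dual extremal, is a rational function depending on $n-1$ real parameters. The idea of controlling the derivative of the norm by $\Omega_z$ comes from \cite{CJMR} and \cite[Section 5]{CCFG}.
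\medskip

One might expect the approximation hypothesis to be removable, since the finite dimensional estimates do not depend on the dimension. It is not. \emph{Given three arcs and a countable set $S\subset\D$, there are three Hilbert spaces whose derivation is bounded exactly on $S$} (Theorem \ref{hilbert}). So the three-arc theorem fails for general Banach spaces, even in its local form. The example satisfies the usual regularity assumptions, and all its interpolation spaces are Hilbert spaces. Other differences between two and three spaces, concerning rearrangements, were found by Cwikel and Janson \cite{CJ} and by Qiu \cite{Q}. What remains true for arbitrary Banach spaces on finitely many arcs is that \emph{boundedness on a nonmeagre set forces the spaces to coincide} (Theorem \ref{baire}).
\medskip

Finally we allow measurable partitions, which the three-space result of \cite{CCFG} does not cover. \emph{A finite partition gives global bounded stability for all $\pi$-families, or for all K\"othe families, if and only if it is the preimage of a partition into at most three arcs under an inner function without critical points} (Theorem \ref{partitions}). No partition into three or more sets does so for all families of Hilbert spaces (Corollary \ref{never}).

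We do not determine which uncountable meagre sets can replace $S$, although some can (Remark \ref{cantor}). Splitting is studied only for K\"othe spaces, and the one-point problem for pairs without an approximation hypothesis is not considered here.

\section{Preliminary results}

All spaces are complex. Throughout, $A_1,\dots,A_n$ ($n\ge2$) is a partition of $\T$, up to null sets, into sets of positive measure. We write $\mu_z$ for harmonic measure at $z$ and $b_z(w)=(w-z)/(1-\bar zw)$. Let $\psi_j$ be analytic on $\D$ with $\re\psi_j(z)=\mu_z(A_j)$, and put $\psi_c=\sum c_j\psi_j$ for $c\in\R^n$. Then $\psi_c'\equiv0$ exactly when $c$ is constant, meaning $c_1=\dots=c_n$.

A \emph{family} consists of Banach spaces $X^1,\dots,X^n$ continuously embedded in a Banach space, which may be replaced by the sum $\Sigma=X^1+\dots+X^n$. We assume that $\Delta=\bigcap X^j$ is dense in each $X^j$, since the method only sees these closures. Let $\cG_0=H^\infty\otimes\Delta$, normed by
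\[
\|f\|=\max_j\esssup_{w\in A_j}\|f(w)\|_{X^j}.
\]
Its completion $\cG$ is a space of $\Sigma$-valued analytic functions, and $X_z=\{f(z):f\in\cG\}$ carries the quotient norm. For $x\in\Delta$ and $z\in\D$ put
\[
\|x\|_z=\inf\{\|f\|:f\in\cG_0,\ f(z)=x\}.
\]
Then $\|x\|_\Sigma\le\|x\|_{X_z}\le\|x\|_z$. Division by an outer function gives the standard inequality \cite{CCRSW}
\begin{equation}\label{outer}
\|f(z)\|_z\le\sum_j\int_{A_j}\|f(w)\|_{X^j}\,d\mu_z(w)\qquad(f\in\cG_0).
\end{equation}

As in \cite{CCFG}, derivations are considered when $\cG$ is a \emph{Kalton space}, that is, when $f/b_z\in\cG$ for every $f\in\cG$ with $f(z)=0$. One chooses a bounded homogeneous map $x\mapsto f_x$ from $X_z$ to $\cG$ with $f_x(z)=x$, and sets $\Omega_zx=f_x'(z)$. The derivation is \emph{bounded} if it maps $X_z$ boundedly into $X_z$. This is equivalent to boundedness of $f\mapsto f'(z)$ from $\cG$ to $X_z$ \cite[Section 3.3]{CCFG}. It is \emph{trivial} if $X_z\times\{0\}$ is complemented in $dX_z=\{(f'(z),f(z)):f\in\cG\}$, with the quotient norm. If the $X^j$ coincide, every $\Omega_z$ is bounded by Cauchy's estimate. We shall work with
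\[
M(z)=\sup\{\|f'(z)\|_z:f\in\cG_0,\ \|f\|\le1\}.
\]

\begin{lemma}\label{kalton}
$\cG$ is a Kalton space if and only if $\|\cdot\|_z$ and $\|\cdot\|_{X_z}$ are equivalent on $\Delta$ for each $z$. In that case they are equal, and $\Omega_z$ is bounded if and only if $M(z)<\infty$.
\end{lemma}

\begin{proof}
The direct implication is \cite[Proposition 1.5]{C}: if $f\in\cG$ and $f(z)=x\in\Delta$, take $h_k\in\cG_0$ tending to $(f-x)/b_z$. Then $x+b_zh_k\to f$, so $\|x\|_z\le\|f\|$. Conversely, suppose the norms are equivalent, and let $f_k\in\cG_0$ tend to $f$ with $f(z)=0$. Then $\|f_k(z)\|_z\to0$, so we may correct the $f_k$ to vanish at $z$. Now $f_k/b_z$ is a Cauchy sequence with limit $f/b_z$. The last assertion follows from the density of $\cG_0$.
\end{proof}

\begin{defin}\label{pi}
A family is a \emph{$\pi$-family} if there are $\kappa<\infty$ and a net of finite rank projections $P_\alpha$ on $\Sigma$, with ranges in $\Delta$, which on every $X^j$ have norm at most $\kappa$ and converge strongly to the identity.
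\end{defin}

Spaces with a common Schauder basis form a $\pi$-family, as do separable rearrangement invariant spaces on $[0,1]$ and separable Schatten classes. For a $\pi$-family, $\cG$ is a Kalton space. Indeed, if $f\in\cG$ and $f(z)=x\in\Delta$, then $P_\alpha f\in\cG_0$, whence $\|x\|_z=\lim\|P_\alpha x\|_z\le\kappa\|f\|$.

A \emph{dual function} $g$ is a linear map $x\mapsto\langle g(\cdot),x\rangle$ from $\Delta$ to $H^\infty$ such that $|\langle g(w),x\rangle|\le\|x\|_{X^j}$ a.e.\ on $A_j$, for each $j$. We need the following form of the duality theorem of \cite{CCRSW}.

\begin{lemma}\label{dual}
For $x\in\Delta$ one has $\|x\|_z=\max_g|\langle g(z),x\rangle|$, where $g$ runs over the dual functions.
\end{lemma}

\begin{proof}
The maximum principle for $\langle g,f\rangle$ gives $|\langle g(z),x\rangle|\le\|x\|_z$. Let $\xi$ be a functional of norm one on $(\Delta,\|\cdot\|_z)$. By the Hahn--Banach theorem, $f\mapsto\xi(f(z))$ extends to a functional on $L_\infty\otimes\Delta$ dominated by the right side of \eqref{outer}. The extension has the form $a\otimes y\mapsto\int ag_y\,d\mu_z$, where $g_y$ is linear in $y$ and $|g_y|\le\|y\|_{X^j}$ a.e.\ on $A_j$. For $a\in H^\infty$ the integral equals $a(z)\xi(y)$. Hence $g_y\in H^\infty$ and $g_y(z)=\xi(y)$. It remains to choose $\xi$ norming $x$.
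\end{proof}

Let $\cK$ be the set of \emph{kernels}
\[
\Phi(z,w)=\langle g(w),f(z)\rangle\in H^\infty\otimes H^\infty,
\]
where $g$ is a dual function and $f$ lies in the unit ball of $\cG_0$. For each kernel there is a null set outside which $|\Phi(z,w)|\le1$ whenever $z$ and $w$ lie in the same $A_j$. In particular $|\Phi(z,z)|\le1$ on $\D$. By Lemma \ref{dual},
\begin{equation}\label{M}
M(z)=\sup_{\Phi\in\cK}|\partial_1\Phi(z,z)|,
\end{equation}
so $M$ is lower semicontinuous.

\begin{example}\label{scalar}
We recall two computations; see \cite[Section 4.3]{CCFG}. For the weighted spaces $\|x\|_{X^j}=\|(e^{kc_j}x_k)_k\|_2$, the derivation on finite sequences is $\Omega_zx=-\psi_c'(z)(kx_k)_k$. For $X^j=\ell_{1/c_j}$ with $0<c_j<1$, it is
\[
\Omega_zx=p\,\psi_c'(z)\,x\log\frac{|x|}{\|x\|_p},\qquad \frac1p=\re\psi_c(z).
\]
In both cases $\Omega_z$ is bounded exactly at the zeros of $\psi_c'$. In the second case it is nontrivial at all other points \cite{KP}. Any $c$ can be moved into $(0,1)^n$ by scaling and adding a constant, which does not change these zeros.
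\end{example}

\section{Stability for families distributed in arcs}

In this section, except in Proposition \ref{kothe}, $A_j$ is the arc from $a_j$ to $a_{j+1}$, with $a_{n+1}=a_1$.

\subsection{A variation of the extremal functions}

The first lemma is a familiar fact about Poisson integrals of step functions; compare \cite{SS}.

\begin{lemma}\label{zeros}
The functions $\psi_c'$ are exactly the functions $\sum_j ih_j/(z-a_j)$ with $h_j\in\R$ and $\sum h_j=0$. As $c$ runs over the nonconstant vectors, their zero sets in $\D$ are exactly the sets with at most $\lfloor n/2\rfloor-1$ points.
\end{lemma}

\begin{proof}
The first assertion follows from $\pi i\,\psi_j'(z)=(z-a_{j+1})^{-1}-(z-a_j)^{-1}$. Pass to the upper half-plane, with the $a_j$ going to real numbers $t_j$. The differentials $d\psi_c$ become $i\,p(\zeta)\,d\zeta/\prod(\zeta-t_j)$, where $p$ is an arbitrary real polynomial of degree at most $n-2$. The nonreal zeros of $p$ occur in conjugate pairs and can otherwise be prescribed freely.
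\end{proof}

Let $\mathcal T$ be the real vector space of Laurent polynomials which are real on $\T$ and vanish at $a_1,\dots,a_n$. For $\rho\in\mathcal T$ put
\[
\tau_\rho(w)=we^{i\rho(w)}.
\]
Fix $0<r<1$ and a finite dimensional subspace of $\mathcal T$. For all small $\rho$ in that subspace, $\tau_\rho$ is a diffeomorphism of $\T$ preserving each arc. It also maps $\{r\le|w|<1\}$ into $\D$, because $|\im\rho(w)|\le C\|\rho\|(1-|w|)$ there. For these $\rho$ and every $\Phi\in\cK$, the function $\Phi(\tau_\rho(w),w)$ is therefore bounded and analytic on the annulus, and
\begin{equation}\label{slide}
|\Phi(\tau_\rho(w),w)|\le1\quad\text{for almost every }w\in\T.
\end{equation}

\begin{prop}\label{rigid}
Suppose that each point $(z,z)$, $z\in\D$, has a neighbourhood on which $\cK$ is uniformly bounded. Let $Z\subset\D$ have $\lfloor n/2\rfloor$ points. Then $m=\max_ZM$ is finite and
\[
\|x\|_{X^j}\le4e^{Cm}\|x\|_{X^i}\qquad(x\in\Delta,\ 1\le i,j\le n),
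\]
where $C$ depends only on $Z$ and the arcs.
\end{prop}

\begin{proof}
Finiteness follows from \eqref{M} and Cauchy's estimate. The rest of the proof has three steps.
\smallskip

\noindent\textsc{Step 1.} \emph{An extremal kernel has a rational derivative on the diagonal.}

Let $\zeta\in\D$ and $x\in\Delta$ with $\|x\|_\zeta=1$. Choose a dual function with $\langle g(\zeta),x\rangle=1$, and $f_k$ in the unit ball of $\cG_0$ with $f_k(\zeta)=(1-1/k)x$. A subsequence of the corresponding kernels $\Phi_k$ converges locally uniformly near the diagonal to an analytic function $\Phi$. Since $|\Phi(z,z)|\le1=\Phi(\zeta,\zeta)$, we have $\Phi(z,z)\equiv1$. Put
\[
\phi(z)=\partial_1\Phi(z,z)=-\partial_2\Phi(z,z)=\sum_{l\ge0}\phi_lz^l.
\]
Then $|\phi|\le M$. Also $\Phi(\zeta,w)=\langle g(w),x\rangle$ for $w$ near $\zeta$, so this function has derivative $-\phi(\zeta)$ at $\zeta$.

Fix $\rho\in\mathcal T$. For small real $t$ we claim that
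\[
\Big|\frac1{2\pi i}\int_{|w|=1/2}\Phi(\tau_{t\rho}(w),w)\,\frac{dw}w\Big|\le1.
\]
For each $\Phi_k$ this follows by moving the contour to $\T$ and using \eqref{slide}, and it passes to the limit. The expression inside the modulus is smooth in $t$ and equals $1$ at $t=0$. So its derivative there has real part zero. In other words, the functional
\[
\Lambda(\rho)=\re\frac1{2\pi}\int_{|w|=1/2}\rho(w)\phi(w)\,dw,
\]
defined on all Laurent polynomials which are real on $\T$, vanishes on $\mathcal T$. Hence $\Lambda(\rho)=\sum h_j\rho(a_j)$ for some real $h_j$. Taking $\rho=1$ gives $\sum h_j=0$. Taking $\rho=\lambda w^{-l}+\bar\lambda w^l$, with $\lambda\in\C$ and $l\ge1$, gives $i\phi_{l-1}=2\sum h_ja_j^{-l}$. Thus
\[
\phi(z)=\sum_j\frac{2ih_j}{z-a_j}.
\]
By Lemma \ref{zeros}, the map $h\mapsto\phi|_Z$ is injective on $\{h\in\R^n:\sum h_j=0\}$. It follows that
\begin{equation}\label{grad}
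|\phi(\zeta)|\le C_1m\sum_j|\zeta-a_j|^{-1}.
\end{equation}

\noindent\textsc{Step 2.} \emph{The interior norms are equivalent.}

For $x\ne0$, Lemma \ref{dual} shows that $\zeta\mapsto\log\|x\|_\zeta$ is locally Lipschitz. At a point $\zeta$ of differentiability, normalize $x$ and take $g$ as in Step 1. The function $\log|\langle g(\cdot),x\rangle|$ touches it from below at $\zeta$. So the two gradients agree, and they are bounded by the right side of \eqref{grad}. Consequently, on the radii ending at the midpoints of the arcs,
\[
K^{-1}\|x\|_0\le\|x\|_\zeta\le K\|x\|_0,\qquad K=e^{C_2m},
\]
where $\|\cdot\|_0$ is the norm at the origin.
\smallskip

\noindent\textsc{Step 3.} \emph{Passage to the boundary.}

Apply \eqref{outer} to a constant function and let $\zeta$ tend to the midpoint of $A_i$. This gives $\|x\|_0\le K\|x\|_{X^i}$ for every $i$. Now fix $j$, and take $\zeta$ on the $j$th radius with $\mu_\zeta(\T\setminus A_j)\le1/(4K^2)$. Given $x\in\Delta$, choose $f\in\cG_0$ with $f(\zeta)=x$ and $\|f\|\le2K\|x\|_0$. The vector $y=\int_{A_j}f\,d\mu_\zeta\in\Delta$ satisfies
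\[
\|y\|_{X^j}\le2K\|x\|_0,\qquad
\|x-y\|_0\le K\|f\|\,\mu_\zeta(\T\setminus A_j)\le\tfrac12\|x\|_0.
\]
Iteration produces a series which converges absolutely in $X^j$ and has sum $x$ in $\Sigma$. Hence $\|x\|_{X^j}\le4K\|x\|_0\le4K^2\|x\|_{X^i}$.
\end{proof}

\subsection{The exact number of points}

\begin{theorem}\label{count}
Let $X^1,\dots,X^n$ be a $\pi$-family on $n$ arcs. If $\Omega_z$ is bounded at $\lfloor n/2\rfloor$ distinct points, then $X^1=\dots=X^n$ with equivalent norms. Conversely, on any $n$ arcs, every set of fewer points is the set of boundedness of $\Omega_z$ for some family of $\ell_p$ spaces.
\end{theorem}

\begin{proof}
Let $Z$ be the set of these points and $m=\max_ZM$. Consider the family formed by $E=P_\alpha(\Sigma)$ with the $n$ induced norms, and let $M_E$ be its function $M$. Applying $P_\alpha$ to elements of $\cG_0$ shows that $M_E\le\kappa M$. Since $E$ is finite dimensional, its kernels are uniformly bounded on $\D^2$. Proposition \ref{rigid} gives
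\[
\|P_\alpha x\|_{X^j}\le4e^{C\kappa m}\|P_\alpha x\|_{X^i}.
\]
Passing to the limit, the norms are equivalent on the dense subspace $\Delta$. The converse follows from Lemma \ref{zeros} and Example \ref{scalar}.
\end{proof}

K\"othe spaces need not form a $\pi$-family, so we treat them separately, in the setting of \cite{K,CCFG}. There a K\"othe space $X$ has a unit ball which is closed in $L_0$, so it equals its second K\"othe dual $X''$. Density of $\Delta$ is not assumed. The space $\cG$ is replaced by the space $\mathcal N^+$ of $L_0$-valued functions which are pointwise in the Smirnov class and have $\|f\|<\infty$. Each $X_z$ is again a K\"othe space. We use Lozanovskii's theorem \cite{L,G}: every nonnegative function of integral one is a product $xx^*$ of nonnegative elements of the unit balls of $X$ and $X'$.

The next proof recasts Kalton's uniqueness argument, as adapted in \cite{CCFG}, together with an averaging argument of the kind used in \cite{CFG}.

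\begin{prop}\label{kothe}
Let $X^1,\dots,X^n$ be K\"othe spaces placed on a measurable partition. Let $Z\subset\D$ be a finite set such that $\psi_c'$ vanishes on $Z$ only for constant $c$.
\begin{enumerate}
\item If $\Omega_z$ is bounded for all $z\in Z$, then the spaces coincide.
\item If $\Omega_z$ is trivial for all $z\in Z$, then $X^j=e^{v_j}X^1$, with equivalent norms, for some real $v_j\in L_0$. In particular every $\Omega_z$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
We first find $m<\infty$ and $d_z\in L_0$ such that
\begin{equation}\label{mult}
\|f'(z)-d_zf(z)\|_{X_z}\le m\|f\|\qquad(f\in\mathcal N^+,\ z\in Z).
\end{equation}
In case (1) take $d_z=0$. In case (2), let $Q:dX_z\to X_z$ be an operator with $Q(y,0)=y$. Average $u^{-1}Q(uy,ux)$ weak* in $(X_z')^*$, using an invariant mean on the abelian group of unimodular functions $u$. Then apply the band projection onto $X_z''=X_z$. The new operator $Q$ still satisfies $Q(y,0)=y$. It commutes with unimodular functions, hence with their linear span $L_\infty$. So $y-Q(y,x)$ depends only on $x$ and defines an $L_\infty$-linear map $X_z\to L_0$. Such a map is multiplication by a function $d_z$, and \eqref{mult} follows.

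By the hypothesis on $Z$, there are real-linear maps $\lambda_j:\C^Z\to\R$ with $\lambda_j(\psi_c'|_Z)=c_j-c_1$. Put $v_j=\lambda_j((d_z)_{z\in Z})$, pointwise. Given $\omega\ge0$ of integral one, write $\omega=x_jx_j^*$ by Lozanovskii's theorem for $X^j$, with both factors supported where $\omega>0$. Fix $z\in Z$ and normalize $\im\psi_j(z)=0$. Let $f=\prod x_j^{\psi_j}$ and $g=\prod(x_j^*)^{\psi_j}$. Then $\|f\|\le1$ and $fg=\omega$. The Poisson inequality gives $\int|h(z)g(z)|\le\|h\|$ for $h\in\mathcal N^+$, so $g(z)$ is in the unit ball of $X_z'$. Hence \eqref{mult} yields
\[
\int\omega\,\Big|\sum_j\psi_j'(z)\log x_j-d_z\Big|\le m\qquad(z\in Z).
\]
Applying $\lambda_j$ we get $\int\omega\,|\log x_j-\log x_1-v_j|\le Cm$.

Put $Y^j=e^{-v_j}X^j$, $y_j=e^{-v_j}x_j$ and $y_j^*=e^{v_j}x_j^*$. Take nonnegative $y$ and $y^*$ in the unit balls of $Y^i$ and $(Y^j)'$ with $0<t=\int yy^*<\infty$, and use $\omega=yy^*/t$. On the support of $\omega$ we have $t=(y/y_i)(y^*/y_j^*)(y_i/y_j)$. By Jensen's inequality,
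\[
\log t\le\log\int yy_i^*+\log\int y_jy^*+\int\omega\log\frac{y_i}{y_j}\le2Cm.
\]
Truncation excludes $t=\infty$. Thus $Y^i\subset(Y^j)''=Y^j$ boundedly for all $i,j$. Since $v_1=0$, we get $X^j=e^{v_j}X^1$, and in case (1) all $v_j$ vanish. For such a family one may take $\Omega_zx=\sum\psi_j'(z)v_jx$, which is linear and hence trivial.
\end{proof}

Lemma \ref{zeros} and Example \ref{scalar} now give the following.

\begin{corollary}\label{kothecount}
For $n$ K\"othe spaces on $n$ given arcs, the possible sets $\{z:\Omega_z\text{ is bounded}\}$ are exactly $\D$ and the sets with at most $\lfloor n/2\rfloor-1$ points. The same is true of the sets $\{z:\Omega_z\text{ is trivial}\}$.
\end{corollary}

\subsection{Arbitrary Banach spaces}

\begin{theorem}\label{baire}
Let $X^1,\dots,X^n$ be a family on $n$ arcs for which $\cG$ is a Kalton space. If $\Omega_z$ is bounded for all $z$ in a nonmeagre subset of $\D$, then $X^1=\dots=X^n$ with equivalent norms.
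\end{theorem}

\begin{proof}
The sets $\{M\le k\}$ are closed, so one of them has interior points. After an automorphism of $\D$, we may assume that $M\le m$ on a disc $\{|z|\le3r\}\subset\D$. We verify the hypothesis of Proposition \ref{rigid}.

Let $h$ be analytic on $\D$ with values in a finite dimensional subspace of $\Delta$, and put $N_s(h)=\sup_{|z|\le s}\|h(z)\|_z$. Let $0<\delta\le s\le3r$ and $|z|\le s-\delta$. Choose $f\in\cG_0$ with $f(z)=h(z)$ and $\|f\|\le2N_s(h)$. For every dual function $g$, the function $\langle g,h-f\rangle$ is bounded by $3N_s(h)$ on the disc of radius $\delta$ about $z$. Its derivative at $z$ is $\langle g(z),h'(z)-f'(z)\rangle$. Lemma \ref{dual} and Cauchy's estimate give
\[
N_{s-\delta}(h')\le(2m+3/\delta)N_s(h)\le C\delta^{-1}N_s(h),\qquad C=2m+3.
\]
Applying this $k$ times with $\delta=r/k$, we get $N_{2r}(f^{(k)})\le k!\,(Ce/r)^k\|f\|$ for all $f\in\cG_0$. Expanding a kernel in its first variable about $w$, we conclude that
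\begin{equation}\label{near}
|\Phi(z,w)|\le2\quad\text{if }\Phi\in\cK,\ |w|\le2r,\ |z-w|\le r/(2Ce).
\end{equation}

To reach the other points, let $\rho_0(w)=\prod(w-a_j)(w^{-1}-\bar a_j)$. Let $\mathcal T_0\subset\mathcal T$ be the real span of $\rho_0$, $(w+w^{-1})\rho_0$ and $i(w-w^{-1})\rho_0$. For small $\rho\in\mathcal T_0$, we use \eqref{slide} on $\T$, \eqref{near} on $|w|=r$ and the maximum principle to obtain
\[
|\Phi(\tau_\rho(w),w)|\le2\qquad(\Phi\in\cK,\ r<|w|<1).
\]
For such $w$ we have $\rho_0(w)\ne0$, and the numbers $w+w^{-1}$ and $i(w-w^{-1})$ are not both real. So $\rho\mapsto\rho(w)$ maps $\mathcal T_0$ onto $\C$, and $(\rho,w)\mapsto(\tau_\rho(w),w)$ is a submersion at $(0,w)$. The last estimate therefore holds on a neighbourhood of $(w,w)$.
\end{proof}

\section{Bounded stability fails for three Hilbert spaces}

Now $A_1,A_2,A_3$ are open arcs. We shall realize the vectors of $\Delta$ as $\ell_2$-valued analytic functions $x$ whose norm $|x(w)|$ is constant on each arc, in such a way that $\|x\|_z=|x(z)|$. The derivation will then be bounded at $z$ exactly when $|x'(z)|\le C|x(z)|$ on $\Delta$. The vectors and the functionals which separate them are constructed alternately.

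\subsection{Factorization and approximation}

For small $\eta>0$, consider the open lens about $A_j$ bounded by the two circular arcs which meet $A_j$ at its endpoints at angle $\eta$. Let $\D_\eta$ be the union of $\D$ and the three lenses, and let $\cA=\bigcup_\eta H^\infty(\D_\eta)$. This algebra contains the functions analytic near $\overline\D$. By reflection it contains every $e^{\psi_c}$.

Map $\D$ conformally onto $\{0<\im\zeta<\pi\}$ so that $A_j$ goes to $\R$. The map extends to $\D_\eta$. The image contains $\{-\eta<\im\zeta<\pi\}$ and lies in a horizontal strip. Let $\cB_j$ be the algebra of bounded functions on $A_j$ which are uniformly continuous in this coordinate. Then $\cA|_{A_j}\subset\cB_j$ by Cauchy's estimate, and convolution with Gaussians shows that $\cA|_{A_j}$ is uniformly dense in $\cB_j$.

\begin{lemma}\label{factor}
Let $K$ be a matrix over $\cA$, and let $W_j$ be constant matrices with $W_j-K^*K\ge\e I$ on $A_j$ for some $\e>0$. Then there is a square matrix $D$ over $\cA$ with $K^*K+D^*D=W_j$ on $A_j$, $j=1,2,3$.
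\end{lemma}

\begin{proof}
A positive matrix weight on $\T$ which is bounded with bounded inverse equals $D^*D$ for some $D$ with $D,D^{-1}\in H^\infty$ \cite{HL}. Apply this to the weight $W_j-K^*K$. On the outer half of a thin lens about $A_j$ set
\[
D(z)=\big(D(1/\bar z)^*\big)^{-1}\big(W_j-K(1/\bar z)^*K(z)\big).
\]
This function is bounded and analytic, and has the same boundary values as $D$ a.e.\ on $A_j$. By Morera's theorem it continues $D$ across $A_j$.
\end{proof}

Let $\cV=\bigoplus_jL_2(A_j)\otimes\cB_j$, where the algebraic tensor products carry the projective norm and Lebesgue measure is normalized on $\T$. Its elements are functions of $(z,w)\in\bigcup_jA_j\times A_j$. Let $\cV_0$ be the closure in $\cV$ of the restrictions of $\cA\otimes\cA$. The next lemma is where three arcs are needed.

\begin{lemma}\label{approx}
Suppose that on each $A_j\times A_j$ the function $Q$ is a finite sum $\sum u_l(z)v_l(w)$, with $u_l$ bounded and measurable and $v_l\in\cB_j$ smooth. If $Q(z,z)=0$, then $Q\in\cV_0$.
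\end{lemma}

\begin{proof}
We may treat one summand at a time, so fix $j$.
\smallskip

\noindent\textsc{Step 1.} \emph{If $u\in L_2(A_j)$ and $v\in\cB_j$ are supported in disjoint closed subarcs of $\overline{A_j}$, then $u\otimes v\in\cV_0$.}

Use a coordinate $\zeta$ in the upper half-plane in which $A_j=(0,1)$ and the other arcs are $(-\infty,0)$ and $(1,\infty)$. We suppose that $u$ is supported in $[0,t)$ and $v$ in $(t,1]$, the other order being symmetric. The function
\[
\chi=\zeta^{it}(1-\zeta)^{i(1-t)}
\]
is invertible in $\cA$ and has constant modulus on each arc. For $|\zeta|<t$ and $\im\zeta>0$,
\[
-\log|\chi|=t\arg\zeta+(1-t)\arg(1-\zeta)
\ge\Big(\frac t{|\zeta|}-\frac{1-t}{1-\re\zeta}\Big)\im\zeta>0.
\]
In the same way $|\chi|>1$ when $|1-\zeta|<1-t$ and $\im\zeta>0$. Take smooth functions $\phi_1,\phi_2$, compactly supported in the discs $|\zeta|<t$ and $|1-\zeta|<1-t$, and equal to $1$ on the supports of $u$ and $v$ respectively. No arc other than $A_j$ meets both discs. So $\phi_1\otimes\phi_2$ lies in the $j$th summand of $\cV$.

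Return to the coordinate of $\D$. By dominated convergence, $\chi^k\bar\partial\phi_1\to0$ in $L_3(\D)$ as $k\to\infty$. Its norm in $L_3(\D_{\eta_k})$ also tends to zero if $\eta_k\to0$ fast enough. Hence the Cauchy transform $\gamma_k$ of $1_{\D_{\eta_k}}\chi^k\bar\partial\phi_1$ tends to zero uniformly, and $h_k=\phi_1\chi^k-\gamma_k$ belongs to $\cA$. Similarly there are $\tilde h_k\in\cA$ with $\tilde h_k-\phi_2\chi^{-k}\to0$ uniformly on the arcs. Both sequences are uniformly bounded there. Multiplication by $\chi^{-k}\otimes\chi^k$ is an isometry of $\cV$, because $|\chi|$ is constant on each arc. Therefore
\[
h_k\chi^{-k}\otimes\tilde h_k\chi^k\longrightarrow\phi_1\otimes\phi_2\quad\text{in }\cV,
\]
and $\phi_1\otimes\phi_2\in\cV_0$. Now $\cV_0$ is invariant under multiplication by $\cA\otimes\cA$, and $\cA|_{A_j}$ is dense in both $L_2(A_j)$ and $\cB_j$. So $u\otimes v=u\phi_1\otimes v\phi_2\in\cV_0$.
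\smallskip

\noindent\textsc{Step 2.} \emph{The part near the diagonal is small.}

It suffices to show that $1_J(z)Q\in\cV_0$ for compact arcs $J\subset A_j$. Divide $J$ into arcs $I$ of small length $\delta$. For each $I$ choose $w_I\in I$ and a continuous $0\le\phi_I\le1$, equal to $1$ near $\overline I$ and supported within distance $\delta$ of $I$. By Step 1, $1_I(z)(1-\phi_I(w))Q\in\cV_0$. Since $Q(z,z)=0$, we can write
\[
Q(z,w)=\sum_lu_l(z)\big(v_l(w)-v_l(w_I)\big)-\sum_lu_l(z)\big(v_l(z)-v_l(w_I)\big).
\]
The $v_l$ are Lipschitz near $J$, so $\|1_I(z)\phi_I(w)Q\|_{\cV}=O(\delta^{3/2})$, uniformly in $I$. Summing over $I$, the distance from $1_J(z)Q$ to $\cV_0$ is $O(\delta^{1/2})$.
\end{proof}

\subsection{Extension of finite systems}

\begin{defin}
A \emph{system} consists of an $N\times p$ matrix $F$ and a $q\times N$ matrix $G$ over $\cA$, a finite set $Z\subset\D$, and constant $N\times N$ matrices $L_s$ ($s\in Z$), such that:
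\begin{itemize}
\item[(a)] $F^*F$ and $GG^*$ are constant on each arc, and $GF$ is constant on $\D$;
\item[(b)] $F'(s)=L_sF(s)$ and $G'(s)=-G(s)L_s$ for $s\in Z$.
\end{itemize}
We regard $\C^N$ as a subspace of $\ell_2$ and complete matrices with zeros. An \emph{$\e$-extension} is a system in which $N,p,q,Z$ may be larger, the old $L_s$ are unchanged, and each old column of $F$ and row of $G$ has moved by less than $\e$, uniformly on $\D$.
\end{defin}

For small $\delta>0$, an example of an $\e$-extension is
\begin{equation}\label{pad}
F\mapsto\begin{pmatrix}F\\ \delta I_p\\0\end{pmatrix},\qquad
G\mapsto\begin{pmatrix}G&0&\delta I_q\end{pmatrix}.
\end{equation}
After this operation the columns of $(F,G^*)$ are linearly independent at every point. Moreover $F$ has a constant left inverse $F^-$, and $G$ has a constant right inverse $R$ with $L_sR=0$ for $s\in Z$.

\begin{lemma}\label{extend}
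Given a system and $\e>0$, each of the following can be achieved by an $\e$-extension $(\widetilde F,\widetilde G)$. Only the first changes $Z$.
\begin{enumerate}
\item A prescribed point is added to $Z$.
\item For a prescribed compact set $E\subset\D\setminus Z$ and number $k$, some column $x$ of $\widetilde F$ satisfies $|x'|>k|x|$ on $E$.
\item For each $i\le N$ there is a column $\alpha$ over $\cA$ with $\|\widetilde F\alpha-e_i\|_{L_2(\T)}<\e$.
\item Assertion \textup{(3)} holds with the transpose $\widetilde G^{\,t}$ in place of $\widetilde F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta=\prod_{s\in Z}b_s^2$.

(1) Apply \eqref{pad}, and let $s$ be the new point. For any constant matrix $L$, put
\begin{equation}\label{L}
L_s=L+\big(F'(s)-LF(s)\big)F^--R\big(G'(s)+G(s)L\big)\big(I-F(s)F^-\big).
\end{equation}
Since $G'F+GF'=0$, this matrix satisfies (b).
\smallskip

(2) Let $h$ be a zero-free entire function with $h'/h=t\prod_{s\in Z}(z-s)$. Take $t$ so large that $|h'|>k|h|$ on $E$, and scale $h$ so that $|h|\le1/2$ on $\overline\D$. Lemma \ref{factor} gives $d\in\cA$ with $|h|^2+|d|^2=1$ on the arcs. Add a column whose only nonzero entries are $h$ and $z^l\Theta d$, in two new coordinates. This gives a system, and the inequality holds for large $l$.
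\smallskip

(3) Apply \eqref{pad}, and keep the notation $F,G,N$ for the result. Call a matrix $H$ over $\cA$ with $N$ rows \emph{admissible} if $GH$ is constant and $H'(s)=L_sH(s)$ on $Z$. Put $\Pi=I-RG$, so that $G\Pi=0$. Then $\Theta\Pi H$ is admissible for every $H$ over $\cA$.
\smallskip

\noindent\textsc{Step 1.} \emph{There are an admissible $H_0$ and a matrix $\alpha_0$ over $\cA$ with $H_0\alpha_0=I$.}

By Hermite interpolation, choose polynomial matrices $\Xi_\pm$ with $\Xi_\pm(s)=I$ and $\Xi_\pm'(s)=\pm L_s$ on $Z$. Since $(G\Xi_+)'(s)=0$ and $L_sR=0$, the matrices $\Pi\Xi_+$ and $R$ are admissible. We may take
\[
H_0=\begin{pmatrix}R&\Pi\Xi_+&\Theta\Pi\end{pmatrix},\qquad
\alpha_0=\begin{pmatrix}G\\ \Xi_-\\ (I-\Xi_+\Xi_-)/\Theta\end{pmatrix}.
\]

\noindent\textsc{Step 2.} \emph{We approximate a contractive kernel by admissible ones.}

By (a), the Gram matrix $\Gamma_j$ of the columns of $(F,G^*)$ is constant on $A_j$, and by \eqref{pad} it is invertible. On $A_j$ put
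\[
V=(F,G^*)\Gamma_j^{-1/2},\qquad U=(V,\ I-VV^*).
\]
Then $V$ is an isometry and $UU^*=I$. The entries of $U$ are smooth and belong to $\cB_j$. The matrix $GU=(GV,0)$ is constant on $A_j$. Consequently
\[
Q_0(z,w)=U(w)U(z)^*-H_0(w)\alpha_0(z)\qquad(z,w\in A_j)
\]
satisfies $Q_0(z,z)=0$ and $G(w)Q_0(z,w)=G(z)-G(z)=0$. In particular $\Pi(w)Q_0=Q_0$.

By Lemma \ref{approx}, we can approximate the entries of $\overline{\Theta(w)}Q_0$ in $\cV$ by those of a matrix $Q$ over $\cA\otimes\cA$. Write
\[
H_0(w)\alpha_0(z)+\Theta(w)\Pi(w)Q(z,w)=H(w)\alpha(z),
\]
where $H$ is admissible and $\alpha$ is a matrix over $\cA$. This kernel differs from $U(w)U(z)^*$ by $\Pi(w)(\Theta(w)Q-Q_0)$, whose projective norm is as small as we wish. Given $\theta>0$, we may therefore balance the factors in a finite tensor representation of the error and arrange that
\begin{equation}\label{error}
H(w)\alpha(z)=U(w)U(z)^*+\beta(w)\gamma(z)
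\end{equation}
for almost all $z\in A_j$ and all $w\in A_j$. Here $\beta$ and $\gamma$ are finite matrices, depending on $j$, with $\sup_{A_j}\|\beta\|\le\theta$ and $\int_{A_j}\|\gamma\|^2\le\theta^2$.
\smallskip

\noindent\textsc{Step 3.} \emph{We add the columns of $H$ and restore \textup{(a)}.}

Let $K=(F,H)$. Choose $\nu>0$ with $\nu^2(1+\|K\|_\infty^2+\|\alpha\|_\infty^2)\le\theta^2$. On $A_j$ the matrix $U_1=(U,\beta,\nu K)$ satisfies $\|U_1\|^2\le1+2\theta^2$. For a constant vector $\xi$, let $\sigma_j\xi$ be the constant vector of least norm with
\[
U_1(w)\sigma_j\xi=K(w)\xi\quad\text{for all }w\in A_j.
\]
It exists because $(0,0,\xi/\nu)$ is a solution, and it depends linearly on $\xi$. Put
\[
W_j=(1+2\theta^2)\sigma_j^*\sigma_j+\nu^2I.
\]
Then $W_j-K^*K\ge\nu^2I$ on $A_j$. With $D$ given by Lemma \ref{factor}, the matrices
\[
\widetilde F=\begin{pmatrix}K\\ \Theta D\end{pmatrix},\qquad
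\widetilde G=\begin{pmatrix}G&0\end{pmatrix}
\]
form a system, with $\widetilde F^*\widetilde F=W_j$ on $A_j$.

Let $\xi$ be the basis vector corresponding to an old column $x$ of $F$. On $A_j$ we have $x=Va$ for a constant vector $a$, so $|\sigma_j\xi|\le|a|=|x|$. Hence $|D\xi|^2\le2\theta^2|x|^2+\theta^2$ on $A_j$. So the old columns move by $O(\theta)$.

Let $y\in\C^N$ be a unit vector and $\xi(z)=(0,\alpha(z)y)$. By \eqref{error}, $|\sigma_j\xi(z)|^2\le1+\|\gamma(z)\|^2$ a.e.\ on $A_j$. Thus
\[
\|\widetilde F\xi\|_{L_2}^2\le(1+2\theta^2)(1+3\theta^2)+\theta^2.
\]
The first $N$ coordinates of $\widetilde F\xi$ are $H\alpha y=y+\beta\gamma y$, which is within $2\theta^2$ of $y$ in $L_2$. Together these estimates give $\|\widetilde F\xi-y\|_{L_2}=O(\theta)$. For small $\theta$ this proves (3).
\smallskip

(4) Apply (3) to the system $(G^t,F^t)$ with the matrices $-L_s^t$.
\end{proof}

\subsection{The counterexample}

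\begin{theorem}\label{hilbert}
Let $\T$ be divided into three arcs, and let $S\subset\D$ be finite or countable. There is a family of three separable Hilbert spaces on these arcs such that $\cG$ is a Kalton space, every $X_z$ is a Hilbert space, and $\Omega_z$ is bounded if and only if $z\in S$.
\end{theorem}

\begin{proof}
Write $S$ as an increasing union of finite sets $Z_k$. Choose $r_k\downarrow0$ so that distinct points of $Z_{k+1}$ are more than $2r_k$ apart, and put
\[
E_k=\{z:|z|\le1-1/k,\ |z-s|\ge r_k\text{ for all }s\in Z_k\}.
\]
Every $z\in\D\setminus S$ lies in infinitely many $E_k$. Otherwise, for all large $k$ there would be $s_k\in Z_k$ with $|z-s_k|<r_k$. Then $s_k=s_{k+1}$, and so $z\in S$.

Start with $F=G=(1)$ and $Z=\emptyset$. At stage $k$, use Lemma \ref{extend} to enlarge $Z$ to $Z_k$, then to obtain (2) for $E_k$ and $k$, and then to obtain (3) and (4) with error less than $1/k$. Conclusions (2)--(4) are open conditions on finitely many columns or rows. So if the successive perturbations are small enough, these conclusions persist in the limit. The columns converge uniformly to functions $x_i\in H^\infty(\ell_2)$ and the rows to functions $g_l\in H^\infty(\ell_2)$, with the following properties.
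\begin{enumerate}
\item[(i)] The inner products of the $x_i(w)$ are a.e.\ constant on each arc, and each product $g_lx_i$ is constant on $\D$.
\item[(ii)] The combinations of the $x_i$ with coefficients in $H^\infty$ are dense in $H^2(\ell_2)$, and so are those of the $g_l$. In particular, the $g_l(z)$ separate the points of $\ell_2$ for each $z\in\D$.
\item[(iii)] For $s\in S$ there is a finite rank operator $L_s$ with $g_l'(s)=-g_l(s)L_s$ for all $l$.
\item[(iv)] For $z\notin S$ there is no $C$ with $|x_i'(z)|\le C|x_i(z)|$ for all $i$.
\end{enumerate}

\noindent\emph{The family.} Let $X^j$ be the closed span of the $x_i$ in $L_2(A_j;\ell_2)$, where the measure is now normalized on $A_j$. By (i), for $x,y\in X^j$ the function $\langle x(w),y(w)\rangle$ is a.e.\ equal to $\langle x,y\rangle_{X^j}$, and $g_lx$ is a.e.\ constant. The map $x\mapsto(g_lx)_l$ sends each $X^j$ continuously into the same weighted $\ell_\infty$ space, and it is injective by (ii). These maps are our embeddings. The three copies of $x_i$ have the same image, so $\Delta$ is dense in each $X^j$.

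An element of $\Delta$ defines a function $x\in L_\infty(\T;\ell_2)$ for which every $g_lx$ is constant on all of $\T$. By (ii), each coordinate of $x$ is an $L_2$-limit of functions in $H^\infty$. We may thus regard $\Delta$ as a subspace of $H^\infty(\ell_2)$.
\smallskip

\noindent\emph{The interpolation spaces.} For $f=\sum\alpha_i\otimes y_i\in\cG_0$ put $Tf=\sum\alpha_iy_i$. Then $|Tf(w)|=\|f(w)\|_{X^j}$ a.e.\ on $A_j$. So $T$ extends to an isometry of $\cG$ into $H^\infty(\ell_2)$. The coordinates of $f(z)$ in the containing space are $g_l(z)Tf(z)$, for $f\in\cG_0$ and hence for $f\in\cG$. If $f\in\cG$ and $f(z)=x\in\Delta$, it follows from (ii) that $Tf(z)=x(z)$. Thus $|x(z)|\le\|x\|_{X_z}$.

Conversely, (ii) gives $h_k\in\cG_0$ with $Th_k\to(x-x(z))/b_z$ in $H^2(\ell_2)$. The functions $f_k=1\otimes x-b_zh_k$ satisfy $f_k(z)=x$, and $Tf_k$ tends in $L_2$ to the constant $x(z)$. By \eqref{outer}, $\|x\|_z\le|x(z)|$. We have shown that
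\[
\|x\|_z=\|x\|_{X_z}=|x(z)|\qquad(x\in\Delta).
\]
So $X_z$ is a Hilbert space, and $\cG$ is a Kalton space by Lemma \ref{kalton}.
\smallskip

\noindent\emph{The derivations.} If $f\in\cG_0$ and $f(z)=x$, the product rule gives
\begin{equation}\label{der}
\|f'(z)\|_z=|(Tf)'(z)-x'(z)|.
\end{equation}
Since $|(Tf)'(z)|\le\|f\|/(1-|z|^2)$, we see that $M(z)<\infty$ if and only if $|x'(z)|\le C|x(z)|$ on $\Delta$ for some $C$. By (iv) this fails for $z\notin S$. For $s\in S$ and $x\in\Delta$, (iii) gives
\[
g_l(s)\big(x'(s)-L_sx(s)\big)=(g_lx)'(s)=0\quad\text{for all }l.
\]
Hence $x'(s)=L_sx(s)$, and $\Omega_s$ is bounded.
\end{proof}

\begin{remark}\label{cantor}
The set of boundedness can also be uncountable without being all of $\D$. To see this, choose the points of $S$ during the construction, in $\{|z|<1/2\}$, beginning with $0$ and $L_0=0$. Use \eqref{L} with $L=L_{s'}$, where $s'$ is an earlier point. If $\|L_{s'}\|<1$ and the new point $s$ is close enough to $s'$, then $\|L_s\|<1$. In this way we can arrange that $S$ has no isolated points. Take $E_k=\{3/4\}$, so that $M(3/4)=\infty$. By \eqref{der}, $M\le7/3$ on $S$. By lower semicontinuity the same bound holds on the perfect set $\overline S$.
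\end{remark}

\section{Stability for measurable partitions}

We return to an arbitrary partition. Inner functions are understood to be nonconstant. Recall that an inner function $\varphi$ carries $\mu_z$ to $\mu_{\varphi(z)}$. The assertion on norms in the next lemma is known; see \cite{CCRSW,Q}.

\begin{lemma}\label{pull}
Let $\varphi$ be inner and $A_j=\varphi^{-1}(I_j)$, where $I_1,\dots,I_n$ is a partition of $\T$. Place the same family on both partitions, and distinguish them by superscripts. Then $\|x\|_z^A=\|x\|^I_{\varphi(z)}$. If $\varphi'(z)\ne0$, then $M^A(z)<\infty$ if and only if $M^I(\varphi(z))<\infty$.
\end{lemma}

\begin{proof}
Composition with $\varphi$ maps $\cG_0^I$ isometrically into $\cG_0^A$, and dual functions to dual functions. By Lemma \ref{dual} the norms are equal. The chain rule then gives $|\varphi'(z)|M^I(\varphi(z))\le M^A(z)$. Given $f$ in the unit ball of $\cG_0^A$, choose $h\in\cG_0^I$ with $h(\varphi(z))=f(z)$ and $\|h\|\le2$. Then $f=h\circ\varphi+b_zf_1$ with $\|f_1\|\le3$. Hence $M^A(z)\le2|\varphi'(z)|M^I(\varphi(z))+3/(1-|z|^2)$.
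\end{proof}

\begin{lemma}\label{ratio}
Let $n=3$, and suppose that $\psi_c'$ has no zeros in $\D$ when $c$ is nonconstant. Then $R=\psi_1'/\psi_2'$ maps $\D$ into the upper or the lower half-plane, and its nontangential limits lie in $(0,\infty)$ a.e.\ on $A_3$.
\end{lemma}

\begin{proof}
By hypothesis $R$ is analytic and omits every real value. So it maps into one of the half-planes, and has finite nonzero nontangential limits a.e. The positive harmonic functions $u=\re\psi_1$ and $v=\re\psi_2$ tend nontangentially to zero a.e.\ on $A_3$.

Suppose that the conclusion fails. We use Egorov's theorem and Privalov's construction with truncated Stolz angles \cite[Chapter III]{Ko}. They give a Jordan domain $O\subset\D$ with rectifiable boundary, such that $\partial O\cap\T$ has positive length, $u+v\to0$ as $|z|\to1$ in $O$, and $R(O)$ lies in a compact subset of $\C\setminus[0,\infty)$.

Put $s=u/(u+v)\in(0,1)$ and $l=\log(u+v)$. Then
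\[
|\nabla s|=\frac{|\psi_2'|\,|(1-s)R-s|}{u+v},\qquad
|\nabla l|=\frac{|\psi_2'|\,|1+R|}{u+v}.
\]
On $O$ the quantity $|(1-s)R-s|$ is bounded away from zero, so $|\nabla l|\le C|\nabla s|$ there for some $C>0$. Harmonicity of $u$ and $v$ gives $\nabla^2l=-|\nabla l|^2$ and $\nabla^2s=-2\nabla s\cdot\nabla l$, where $\nabla^2$ is the Laplacian. Hence $\Psi=l+e^{3Cs}$ satisfies
\[
\nabla^2\Psi\ge\big(e^{3Cs}(9C^2-6C^2)-C^2\big)|\nabla s|^2\ge0\quad\text{on }O.
\]
So $\Psi$ is subharmonic and bounded above on $O$, and it tends to $-\infty$ on $\partial O\cap\T$. That set has positive harmonic measure in $O$, by the theorem of F.\ and M.\ Riesz. This forces $\Psi\equiv-\infty$, a contradiction.
\end{proof}

\begin{theorem}\label{partitions}
For a partition $A_1,\dots,A_n$ of $\T$ into sets of positive measure, the following are equivalent.
\begin{enumerate}
\item Every $\pi$-family has global bounded stability.
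\item Every family of K\"othe spaces has global stability and global bounded stability.
\item Every family of spaces $\ell_p$, $1<p<\infty$, has local bounded stability (equivalently, local stability).
\item $\psi_c'$ has no zeros in $\D$ when $c$ is nonconstant.
\item $n\le3$, and there are a partition of $\T$ into arcs $I_1,\dots,I_n$ and an inner function $\varphi$, with $\varphi'$ zero-free in $\D$, such that $A_j=\varphi^{-1}(I_j)$ up to null sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (1) and (2) implies (3). The zeros of a nonzero $\psi_c'$ are isolated, so (3) implies (4) by Example \ref{scalar}. Proposition \ref{kothe}, with $Z$ a single point, shows that (4) implies (2). Lemma \ref{pull} and Theorem \ref{count} show that (5) implies (1).

It remains to deduce (5) from (4). The real-linear map $c\mapsto\psi_c'(0)\in\C$ has a one dimensional kernel, so $n\le3$. If $n=2$, then $\psi_1$ maps $\D$ into the strip $\{0<\re\zeta<1\}$. Its boundary values lie on one side of the strip a.e.\ on $A_1$, and on the other side a.e.\ on $A_2$. Let $\varphi$ be its composition with a conformal map of the strip onto $\D$.

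If $n=3$, apply Lemma \ref{ratio} with the indices permuted. Since $\sum\psi_j'=0$, we have $\psi_3'/\psi_2'=-1-R$ and $\psi_3'/\psi_1'=-1-1/R$. So the boundary values of $R$ lie a.e.\ in
\[
(-\infty,-1)\text{ on }A_1,\qquad(-1,0)\text{ on }A_2,\qquad(0,\infty)\text{ on }A_3.
\]
Let $\varphi$ be the composition of $R$ with a conformal map of the appropriate half-plane onto $\D$.

In both cases $\varphi$ is inner and $A_j=\varphi^{-1}(I_j)$ for a partition into arcs. Finally, $\re\psi_1(z)=\mu_{\varphi(z)}(I_1)$ has no critical points by (4). So $\varphi'$ has no zeros.
\end{proof}

The sets in (5) need not be finite unions of arcs. For instance, the function $\varphi(z)=\exp\frac{z+1}{z-1}$ gives a partition in which each of the three spaces occupies infinitely many arcs. Without a hypothesis on the spaces, however, no choice of three or more sets is stable.

\begin{corollary}\label{never}
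Every partition of $\T$ into $n\ge3$ sets of positive measure carries a family of Hilbert spaces which fails local bounded stability.
\end{corollary}

\begin{proof}
If (4) of Theorem \ref{partitions} fails, use the weighted spaces of Example \ref{scalar}. Otherwise $n=3$ and (5) holds. Take the spaces of Theorem \ref{hilbert} for the arcs $I_j$ and $S=\{\varphi(0)\}$, and place them on the $A_j$. Lemma \ref{pull} gives $\|x\|_z=|x(\varphi(z))|$. The isometry $\sum\alpha_i\otimes y_i\mapsto\sum\alpha_i\,(y_i\circ\varphi)$ gives $|x(\varphi(z))|\le\|x\|_{X_z}$, exactly as in the proof of Theorem \ref{hilbert}. So $\cG$ is a Kalton space. By Lemma \ref{pull}, $\Omega_z$ is bounded precisely on the nonempty discrete set $\{z:\varphi(z)=\varphi(0)\}$.
\end{proof}

\end{document}
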